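\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\I}{\mathbb I}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\g}{\mathfrak g}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fp}{\mathfrak p}
\newcommand{\cH}{\mathcal H}
\newcommand{\cX}{\mathcal X}
\newcommand{\cV}{\mathcal V}
\newcommand{\cR}{\mathcal R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\jy}{\langle y\rangle}

\begin{document}
\title[Navier--Stokes equations with Chapman--Enskog viscosities]{Global well-posedness of the three-dimensional isentropic compressible Navier--Stokes equations with Chapman--Enskog viscosities, vacuum and arbitrary velocities}
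\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Cauchy problem in $\R^3$ for the isentropic compressible Navier--Stokes equations with shear viscosity $\alpha\rho^\delta$, zero bulk viscosity and vacuum at infinity. Let $\gamma>1$ and $0<\delta<3/5$, a range that contains the hard sphere gas. We prove that data of finite mass and energy generate a unique global classical solution when one dimensionless Reynolds number is small. The density may have any smooth positive profile with a suitable power tail. No symmetry, expansion or spectral condition is imposed on the velocity, and for a given velocity it suffices that the mass be small. The gas moves almost as a rotating and dilating rigid body, and eventually spreads at a linear rate. For $1/3\le\delta<1$ and $\gamma>\delta+1/3$ we also obtain global solutions of finite mass when the velocity is expanding at infinity.
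\end{abstract}

\maketitle

\section{Introduction}

A viscous isentropic gas in $\R^3$ with density $\rho$ and velocity $u$ obeys
\begin{equation}\label{NS}
\begin{cases}
\rho_t+\dv(\rho u)=0,\\[2pt]
(\rho u)_t+\dv(\rho u\otimes u)+\nabla P=\dv\mathbb T.
\end{cases}
\end{equation}
We take
\begin{equation}\label{law}
P=A\rho^\gamma,\qquad \mathbb T=\alpha\rho^\delta S(\nabla u),\qquad S(G)=G+G^\top-\tfrac23(\tr G)\I,
\end{equation}
with $A,\alpha>0$, $\gamma>1$ and $0<\delta<1$. This is the Newtonian stress with Lam\'e coefficients $\alpha\rho^\delta$ and $\beta\rho^\delta$ under the Stokes relation $2\alpha+3\beta=0$. The data and the far field condition are
\begin{equation}\label{data}
(\rho,u)|_{t=0}=(\rho_0,u_0),\qquad \rho(t,x)\to0\quad\text{as }|x|\to\infty.
\end{equation}

The law \eqref{law} comes from kinetic theory. For a monatomic gas with intermolecular potential $r^{-q}$, the Chapman--Enskog expansion \cite{CC} gives zero bulk viscosity and a shear viscosity proportional to the power $\frac12+\frac2q$ of the temperature. Along an isentrope \cite{LXY} this becomes \eqref{law} with
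\[
\gamma=\frac53,\qquad \delta=\frac13+\frac4{3q}.
\]
Thus $\delta=\frac13$ for hard spheres, $\delta<\frac35$ for $q>5$, and $\delta<1$ for $q>2$.

We write $\jy=(1+|y|^2)^{1/2}$ and $(\nabla u)_{ij}=\partial_ju_i$. An integer $s\ge4$ is fixed throughout. For a weight $\omega$ put
\[
|f|_\omega^2=\int\omega|f|^2,\qquad \|f\|_{s,\omega}^2=\sum_{j=0}^s|\jy^j\nabla^jf|_\omega^2 ,
\]
and let $|f|_\infty$ be the supremum norm. Given $\rho_0$, set $w=\rho_0^\delta$. We denote by $\cH$ and $\cX$ the Hilbert spaces with norms $\|\cdot\|_{s,\rho_0}$ and $\|\cdot\|_{s,w}$, and by $(\cdot,\cdot)$ the inner product of $L^2(\rho_0)$.

For constant viscosities, global smooth solutions near a non-vacuum state go back to Matsumura--Nishida \cite{MN}. Huang--Li--Xin \cite{HLX} allowed vacuum and large oscillations, assuming small energy. For $\delta>0$ with vacuum, the first global smooth solutions in $\R^3$ are due to Xin--Zhu \cite{XZ1}. They assume $\delta>1$, a small density, and the condition of Grassin and Serre \cite{G,Se} that the spectrum of $\nabla u_0$ stay away from the negative real axis. Their theorem therefore reaches none of the gases listed above, and no initial velocity that is compactly supported or somewhere compressive.

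For $0<\delta<1$, Xin--Zhu \cite{XZ2} proved local well-posedness with far field vacuum. For tails $\rho_0\sim|x|^{-\sigma}$ their conditions require $\sigma<1/(1-\delta)$, which allows finite mass only if $\delta>\frac23$.

The later global theory has taken three directions.
\begin{itemize}
\item Large spherically symmetric data with far field vacuum are treated by Chen--Zhang--Zhu \cite{CZZ} and Huang--Li \cite{HL}. These works use the Bresch--Desjardins relation $\beta=2(\delta-1)\alpha$ \cite{BD}, which gives a negative bulk viscosity when $\delta<\frac23$.
\item Perturbations of expanding flows are treated by Liu--Yuan \cite{LY} and Hu--Xin--Yuan \cite{HXY} in spherical symmetry, and by Zhang--Zhao--Zhu \cite{ZZZ} for $\delta>1$ without symmetry. See also \cite{LM} for a perturbative result with large mass.
\item Huang--Li--Zhang \cite{HLZ} allow large velocities when the density is comparable to a large positive constant, so that there is no vacuum.
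\end{itemize}
In the opposite direction, Chen--Liu--Zhu \cite{CLZ} constructed implosions for certain sublinear exponents, so some smallness condition should be expected.

Our aim is a global theory with vacuum for the kinetic viscosity laws, with no condition on the geometry of the velocity. There are three obstacles.
\begin{enumerate}
\item The kinematic viscosity $\rho^{\delta-1}$ is unbounded. For the densities of our main theorem it grows faster than $|x|^2$, and the equations need a boundary condition at infinity.
\item The velocity cannot decay uniformly in time when the momentum is non-zero \cite{XZ1,XZ2}. Moreover the dissipation does not see dilations or rotations.
\item A general $u_0$ does not generate a global Burgers flow about which to expand. The gas may first contract by a large factor and then rebound.
\end{enumerate}

\subsection{Similarity motions}
The kernel of $S$ is
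\[
\g=\{b\I+B:\ b\in\R,\ B^\top=-B\},
\]
the Lie algebra of the group $\mathfrak G=\{aR:\ a>0,\ R\in SO(3)\}$. A very viscous gas should move by elements of $\mathfrak G$ up to a small error. We do not prescribe this motion. It is selected by the balance laws, which play the role of the boundary condition at infinity.

\begin{definition}\label{def}
Let $\rho_0$ be comparable to $\jy^{-\sigma}$, with $5<\sigma<3/\delta$. A pair $(\rho,u)$ is a regular solution of \eqref{NS}--\eqref{data} on $[0,T]$ if there are diffeomorphisms $X(t,\cdot)$ of $\R^3$ with
\[
X_t=u(t,X),\qquad X(0,y)=y,\qquad X_t(0,y)=u_0(y),\qquad \rho(t,X)\det\nabla X=\rho_0,
\]
such that:
\begin{itemize}
\item[(A)] $X=Q(t)\xi(t,y)$, where $Q\in H^1(0,T;\mathfrak G)$, $\nabla\xi-\I\in H^1(0,T;\cX)$ and $\inf\det\nabla\xi>0$, and $X_t\in C([0,T];\cH)$;
\item[(B)] the momentum equations hold in the sense of distributions;
\item[(C)] $\int\rho u\,dx$ is constant, and for every $\Gamma\in\g$,
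\begin{equation}\label{bal}
\frac d{dt}\int\rho u\cdot\Gamma x\,dx=\int\rho u\cdot\Gamma u\,dx+\tr\Gamma\int P\,dx.
\end{equation}
\end{itemize}
\end{definition}

For skew $\Gamma$, \eqref{bal} is the conservation of angular momentum. For $\Gamma=\I$ it is the virial identity. The matrix $Q(t)$ is the limit of $\nabla X$ at spatial infinity.

\subsection{Global-in-time well-posedness}
By a Galilean transformation we assume $\int\rho_0x=\int\rho_0u_0=0$. Define the mass, the energy and the radius of gyration by
\[
M=\int\rho_0,\qquad E(t)=\int\Big(\frac12\rho|u|^2+\frac P{\gamma-1}\Big)dx,\qquad \ell(t)^2=\frac1M\int\rho|x|^2dx.
\]
Put $e=E(0)/M$ and $\ell_0=\ell(0)$. The dimensionless profiles of the data are
\[
\bar\rho(y)=M^{-1}\ell_0^3\,\rho_0(\ell_0y),\qquad \bar u(y)=e^{-1/2}u_0(\ell_0y).
\]
We assume that, for some $K\ge1$ of any size,
\begin{itemize}
\item[$(A_1)$] $\bar\rho$ is smooth, $K^{-1}\le\jy^\sigma\bar\rho\le K$, and $\jy^j|\nabla^j\log\bar\rho|\le K$ for $1\le j\le s+1$;
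\item[$(A_2)$] $\|\bar u\|_{s,\bar\rho}\le K$.
\end{itemize}
Our Reynolds number is
\begin{equation}\label{Re}
\cR=\frac{M^{1-\delta}e^{1/2}\ell_*^{3\delta-2}}\alpha,\qquad \ell_*=M^{1/3}\Big(\frac Ae\Big)^{\frac1{3(\gamma-1)}}.
\end{equation}
Up to a constant, $\ell_*$ is the smallest radius to which the energy can compress the gas. If $\int\rho_0u_0\cdot x\ge0$, one may take $\ell_*=\ell_0$ instead.

\begin{theorem}\label{T1}
Let $\gamma>1$, $0<\delta<\frac35$, $5<\sigma<\frac3\delta$ and $K\ge1$. There are constants $\eta,C>0$, depending only on $(\gamma,\delta,\sigma,s,K)$, with the following property. If $(A_1)$--$(A_2)$ hold and $\cR\le\eta$, then \eqref{NS}--\eqref{data} has a unique regular solution on $[0,T]$ for every $T>0$. It is a classical solution, and
\begin{gather}
E(t)+\frac\alpha2\int_0^t\!\!\int\rho^\delta|S(\nabla u)|^2=E(0),\label{en}\\
\sup_{t\ge0}|\nabla\xi(t)-\I|_\infty+\int_0^\infty|S(\nabla u)|_\infty\,dt\le C\cR,\label{strain}\\
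C^{-1}\le M^{-1}\ell(t)^3\langle x/\ell(t)\rangle^\sigma\rho(t,x)\le C.\label{dens}
\end{gather}
\end{theorem}

\begin{theorem}\label{T2}
For the solution of Theorem \ref{T1}, $\ell$ is strictly convex and $\ell'(t)$ tends to a positive limit. The maps $X(t,\cdot)/t$ converge to a bi-Lipschitz map $X_\infty$. It has the form $X_\infty=Q_\infty\xi_\infty$, with $Q_\infty\in\mathfrak G$ and $|\nabla\xi_\infty-\I|_\infty\le C\cR$. If $\rho_\infty$ is the push-forward of $\rho_0$ by $X_\infty$, then as $t\to\infty$,
\[
t^3\rho(t,t\,\cdot)\to\rho_\infty\ \text{ in }L^1,\qquad \int\Big(\rho\Big|u-\frac xt\Big|^2+P\Big)dx\to0.
\]
\end{theorem}

\begin{remark}
Take any pair $(\rho_0,u_0)$ satisfying $(A_1)$--$(A_2)$ for some $K$. For instance, $\rho_0$ may be any smooth positive function equal to $|x|^{-\sigma}$ for large $|x|$, and $u_0$ any field in $C_c^\infty$ or any linear field, such as $-x$. Theorem \ref{T1} applies
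\begin{itemize}
\item[(i)] to $(\rho_0,u_0)$, for all large $\alpha$;
\item[(ii)] to $(\epsilon\rho_0,u_0)$, for fixed $\alpha$ and all small $\epsilon$;
\item[(iii)] to $(L^{-3}\rho_0(x/L),u_0(x/L))$, for fixed $\alpha$ and all large $L$, if $\int\rho_0u_0\cdot x\ge0$.
\end{itemize}
Indeed, in (ii) and (iii) the profile $\bar\rho$ is unchanged, and $e$ stays between its original value and the kinetic energy per unit mass. So $K$ is uniform and $\cR\to0$. In (iii) the mass and the kinetic energy are arbitrary. For hard spheres the hypotheses read $5<\sigma<9$ and $E(0)\le\eta\,\alpha A^{1/2}M^{2/3}$.
\end{remark}

We know of no earlier theorem giving global smooth solutions with vacuum for $\delta>0$ in $\R^3$ without either symmetry or an expansion hypothesis. If the velocity is expanding at infinity, the method covers all the remaining monatomic gases with $\delta<1$.

\begin{theorem}\label{T3}
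Let $\frac13\le\delta<1$, $\gamma>\delta+\frac13$ and $3<\sigma<\min\{5,\frac3\delta\}$. Let $\rho_0=M\bar\rho$ and $u_0=\kappa x+v_0$, where $M,\kappa>0$ and $\bar\rho$ satisfies $(A_1)$. There is $\eta=\eta(\gamma,\delta,\sigma,s,K)>0$ such that, if
\begin{equation}\label{small3}
M^{1-\delta}\|v_0\|_{s,\bar\rho}^2+AM^{\gamma-\delta}\le\eta\,\alpha\kappa,
\end{equation}
then \eqref{NS}--\eqref{data} has a global classical solution whose flow $X=(1+\kappa t)\xi$ satisfies $|\nabla\xi-\I|_\infty\le\frac12$. It is unique among solutions with $\xi_t\in C([0,T];\cH)$, $\nabla\xi-\I\in H^1(0,T;\cX)$ and $\inf\det\nabla\xi>0$ on every $[0,T]$.
\end{theorem}

\begin{remark}
Condition \eqref{small3} holds for any $v_0$ of finite norm if $M$ is small or $\kappa$ is large. These solutions have finite mass but infinite kinetic energy. We do not obtain solutions of finite energy for $\delta\ge\frac35$, and we do not treat a positive bulk viscosity. The number $\frac35$ comes from two requirements: $\sigma>5$ gives a finite moment of inertia, and $\sigma\delta<3$ makes $w$ a Muckenhoupt weight.
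\end{remark}

\begin{remark}
Condition (C) cannot be dropped. The local construction in \S\ref{s6} also works for $5<\sigma<3/\delta$. Given $u_0\in\cH$, it then yields for every $\kappa>0$ a different local solution satisfying (A) and (B), with $Q=(1+\kappa t)\I$.
\end{remark}

The proof rests on one observation. Since $\mathbb T$ is trace free, the virial identity contains no viscous term. It shows that $\ell$ is convex, and that $\ell''$ dominates every force that deforms the gas. Since $\ell'$ is bounded by the energy, these forces have bounded total impulse, whatever the velocity. Viscosity converts impulse into strain with a factor $\ell^{3\delta-2}/\alpha\le C\cR$.

Several ingredients have precedents. The moment of inertia was used by Xin \cite{X} to prove blow-up. Lagrangian expansions about affine flows were developed by Sideris \cite{Si} and Had\v zi\'c--Jang \cite{HJ}. That dilations are invisible to a trace free stress is used in \cite{LY,XZ1}. Small Reynolds numbers are exploited in \cite{HLZ}. Rigid motions are factored out of a viscous drop in Solonnikov \cite{So}, and our local construction follows the Lagrangian contraction method of Danchin \cite{D}.

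Section \ref{s2} collects weighted inequalities, and Section \ref{s3} contains the local theory. The uniform estimates are derived in Section \ref{s4}. Theorems \ref{T1} and \ref{T2} are proved in Section \ref{s5}, and Theorem \ref{T3} in Section \ref{s6}. The appendix proves the first two lemmas of Section \ref{s2}.

\section{Preliminary}\label{s2}

Measure length in units of $\ell_0$, velocity in units of $e^{1/2}$ and density in units of $M\ell_0^{-3}$. The system keeps its form, with $\alpha$ and $A$ replaced by
\[
\alpha M^{\delta-1}\ell_0^{2-3\delta}e^{-1/2}\qquad\text{and}\qquad AM^{\gamma-1}\ell_0^{3-3\gamma}e^{-1},
\]
and $\cR$ is unchanged. So in \S\S\ref{s2}--\ref{s5} we assume
\begin{equation}\label{norm}
M=\ell_0=E(0)=1,\qquad (\rho_0,u_0)=(\bar\rho,\bar u),\qquad \cR=\ell_*^{3\delta-2}/\alpha.
\end{equation}
The letters $c,C$, and the constants implicit in $\approx$, depend only on $(\gamma,\delta,\sigma,s,K)$. They never depend on $\alpha$, $A$ or time. The weight $w$ is comparable to $\jy^{-p}$, where $p=\sigma\delta\in(0,3)$.

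\begin{lemma}\label{L1}
{\rm(i)} $\cX$ is a Banach algebra and $|f|_\infty\le C\|f\|_\cX$.

{\rm(ii)} Let $\omega\in\{w,\rho_0\}$. Let $\zeta$ be $\jy$ or $\zeta_n=\jy\chi(y/n)$, $n\ge1$, where $\chi$ is a fixed smooth, radial, non-increasing cutoff, equal to $1$ on $B_1$ and to $0$ outside $B_2$. For $f\in H^s_{loc}$, $0<j<s$ and $\epsilon>0$,
\[
|\zeta^j\nabla^jf|_\omega\le\epsilon|\zeta^s\nabla^sf|_\omega+C_\epsilon|f|_\omega,
\]
with $C_\epsilon$ independent of $n$.
\end{lemma}

\begin{lemma}\label{L2}
Let $\varphi$ be a vector field with $\nabla\varphi\in L^2(w)$.

{\rm(i)} There are $\varphi_n\in C_c^\infty$ with $\nabla\varphi_n\to\nabla\varphi$ in $L^2(w)$, and $|\nabla\varphi|_w\le C|S(\nabla\varphi)|_w$.

{\rm(ii)} If $\sigma>5$, then $\varphi\in L^2(\rho_0)$ and $|\varphi-\int\rho_0\varphi|_{\rho_0}\le C|\nabla\varphi|_w$.
\end{lemma}

Let $\cV$ be the space of $\varphi\in L^2(\rho_0)$ such that
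\[
\nabla\varphi=\Omega_\varphi+H_\varphi,\qquad \Omega_\varphi\in\g,\quad H_\varphi\in L^2(w).
\]
The decomposition is unique because $\int w=\infty$. Let $\cV_0$ be the subspace where $\Omega_\varphi=0$. Put
\[
|\varphi|_*^2=|\Omega_\varphi|^2+|H_\varphi|_w^2,\qquad \|\varphi\|_\cV^2=|\varphi|_{\rho_0}^2+|\varphi|_*^2,\qquad D(\varphi)^2=|\Omega_\varphi|^2+\|H_\varphi\|_\cX^2,
\]
and
\[
[\varphi,\psi]=\sum_{|k|=s}(\jy^s\partial^k\varphi,\jy^s\partial^k\psi),\qquad [\varphi]^2=[\varphi,\varphi].
\]
Lemma \ref{L1}(ii) and the bound $\rho_0\jy^2\le Cw$ give
\begin{equation}\label{equiv}
\|\varphi\|_\cH\approx|\varphi|_{\rho_0}+[\varphi],\qquad [\varphi]\le CD(\varphi).
\end{equation}

For a matrix field $F$ near $\I$, with $J=\det F$, define
\begin{align*}
\fa_F(\varphi,\psi)&=\frac12\int wJ^{1-\delta}S(\nabla\varphi F^{-1}):S(\nabla\psi F^{-1}),&
\Sigma_F(\varphi)&=J^{1-\delta}S(\nabla\varphi F^{-1})F^{-\top},\\
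\fp_F(\psi)&=\int\rho_0^\gamma J^{1-\gamma}\tr(\nabla\psi F^{-1}),&
\Pi_F&=\rho_0^{\gamma-\delta}J^{1-\gamma}F^{-\top}.
\end{align*}
For $\psi\in C_c^\infty$ we have $\fa_F(\varphi,\psi)=\int w\Sigma_F(\varphi):\nabla\psi$ and $\fp_F(\psi)=\int w\Pi_F:\nabla\psi$.

Apply Lemma \ref{L2} to $\varphi-\Omega_\varphi y$. Since $|Gy+c_0|_{\rho_0}\approx|G|+|c_0|$ for constant matrices $G$ and vectors $c_0$, we get
\begin{equation}\label{gard}
\fa_\I(\varphi,\varphi)\approx|H_\varphi|_w^2,\qquad \|\varphi\|_\cV^2\approx|\varphi|_{\rho_0}^2+\fa_\I(\varphi,\varphi).
\end{equation}

\begin{lemma}\label{L3}
There is $\epsilon_1>0$ such that, if $F-\I$ and $F'-\I$ have $\cX$-norm at most $\epsilon_1$, then $|F-\I|\le\frac12$ pointwise and
\begin{gather*}
|(\fa_F-\fa_{F'})(\varphi,\psi)|\le C\|F-F'\|_\cX|\varphi|_*|\psi|_*,\qquad
\|(\Sigma_F-\Sigma_{F'})(\varphi)\|_\cX\le C\|F-F'\|_\cX D(\varphi),\\
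|\fp_F(\psi)|\le C|\psi|_*,\qquad |(\fp_F-\fp_{F'})(\psi)|\le C\|F-F'\|_\cX|\psi|_*,\\
\|\Pi_F\|_\cX\le C,\qquad \|\Pi_F-\Pi_{F'}\|_\cX\le C\|F-F'\|_\cX.
\end{gather*}
\end{lemma}

\begin{proof}
By power series in the algebra $\cX$, the maps $F\mapsto F^{-1}-\I$ and $F\mapsto J^r-1$ are Lipschitz into $\cX$ near $\I$. Since $S(\Omega_\varphi)=0$,
\[
S(\nabla\varphi F^{-1})=S(H_\varphi)+S\big((\Omega_\varphi+H_\varphi)(F^{-1}-\I)\big).
\]
The bounds on $\fa_F$ and $\Sigma_F$ follow from $\cX\subset L^2(w)\cap L^\infty$ and the algebra property. For the others, note that $\rho_0^\gamma\in L^1$, and that $\rho_0^{\gamma-\delta}\in\cX$ because $\sigma(2\gamma-\delta)>3$.
\end{proof}

\section{Local-in-time well-posedness}\label{s3}

\subsection{Reformulation}
For a flow satisfying (A), write
\[
Q=aR,\qquad F=\nabla\xi,\qquad V=X_t,\qquad W=Q^{-1}V,\qquad \nu=\alpha a^{1-3\delta}.
\]
Then $W=Q^{-1}Q_t\,\xi+\xi_t$. Hence $W\in C([0,T];\cH)$, $D(W)\in L^2(0,T)$, and
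\begin{equation}\label{ode}
Q_t=Q\Omega_W,\qquad F_t=H_W-\Omega_W(F-\I).
\end{equation}

\begin{lemma}\label{L4}
Assume {\rm(A)} and $\|F-\I\|_\cX\le\epsilon_1$. Then {\rm(B)} and {\rm(C)} together hold if and only if $W_t\in L^2(0,T;\cV')$ and
\begin{equation}\label{weak}
\langle W_t,\varphi\rangle+(\Omega_WW,\varphi)+\nu\,\fa_F(W,\varphi)=Aa^{1-3\gamma}\fp_F(\varphi)\qquad\text{for all }\varphi\in\cV.
\end{equation}
\end{lemma}

\begin{proof}
Test the momentum equations with the field whose value at $X(t,y)$ is $a^{-2}Q\varphi(y)$. Use
\[
dx=a^3J\,dy,\qquad \rho=a^{-3}J^{-1}\rho_0,\qquad \nabla u=R\,\nabla WF^{-1}R^\top.
\]
This shows that (B) is equivalent to \eqref{weak} for $\varphi\in C_c^\infty$. Conservation of momentum is \eqref{weak} for constant $\varphi$. By Lemma \ref{L2}, these two classes span a dense subspace of $\cV_0$, and by Lemma \ref{L3} the last three terms of \eqref{weak} belong to $L^2(0,T;\cV')$. So the two conditions together are equivalent to \eqref{weak} on $\cV_0$.

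It remains to consider $\varphi=\Gamma y$ with $\Gamma\in\g$. Since $\xi-y\in H^1(0,T;\cV_0)$ and $R^\top\g R=\g$, we may equivalently use the time dependent test functions
\[
\varphi=R^\top\Gamma R\,\xi=Q^{-1}\Gamma X.
\]
For these, $\nabla\varphi F^{-1}\in\g$. Thus $\fa_F(W,\varphi)=0$ and $Aa^{3-3\gamma}\fp_F(\varphi)=\tr\Gamma\int P\,dx$. By the product rule, \eqref{weak} multiplied by $a^2$ becomes
\[
\frac d{dt}(V,\Gamma X)-(V,\Gamma V)=\tr\Gamma\int P\,dx,
\]
which is \eqref{bal}.
\end{proof}

Conversely, let $(Q,F,W)$ solve \eqref{ode}--\eqref{weak} with data $(\I,\I,u_0)$ and with $\|F-\I\|_\cX\le\epsilon_1$. Put $X=y+\int_0^tQW$. Then $\nabla X=QF$, and $X(t,\cdot)$ is a diffeomorphism because $|F-\I|\le\frac12$. So we obtain a regular solution.

This solution is classical. Indeed $V$ and $\nabla X$ belong to $C([0,T];H^s_{loc})$ with $s\ge4$, so $\nabla^2V$ and $\nabla^2X$ are continuous. The momentum equations then show that $V_t$ is continuous.

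\subsection{A priori estimates for the linear problem}
Consider
\begin{equation}\label{lin}
\langle z_t,\varphi\rangle+\nu\,\fa_\I(z,\varphi)=\cF(\varphi)+(g,\varphi)\quad(\varphi\in\cV),\qquad z(0)=z_0.
\end{equation}

\begin{lemma}\label{L5}
Let $\nu(t)>0$ be continuous, $z_0\in\cH$, $g\in L^2(0,T;\cH)$ and $\cF\in L^2(0,T;\cV')$. Suppose that $\cF(\varphi)=\int wf:\nabla\varphi$ for $\varphi\in C_c^\infty$, with $f\in L^2(0,T;\cX)$. Then \eqref{lin} has a unique solution $z\in L^2(0,T;\cV)\cap H^1(0,T;\cV')$. It satisfies $z\in C([0,T];\cH)$ and $D(z)\in L^2(0,T)$. The function $[z]^2$ is absolutely continuous, and
\begin{equation}\label{top}
\frac d{dt}[z]^2+c\nu\|H_z\|_\cX^2\le C\nu|H_z|_w^2+C\nu^{-1}\|f\|_\cX^2+2[g,z].
\end{equation}
If $\nu$ is constant and $\nu T\le1$, the norm $\|z\|_T^2=\sup_t\|z\|_\cH^2+\nu\int_0^TD(z)^2dt$ obeys
\begin{equation}\label{maxreg}
\|z\|_T\le C_0\Big(\|z_0\|_\cH+\nu^{-\frac12}\big(\|\cF\|_{L^2\cV'}+\|f\|_{L^2\cX}\big)+\|g\|_{L^1\cH}\Big),
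\end{equation}
where $C_0$ is independent of $\nu$ and $T$.
\end{lemma}

\begin{proof}
\textbf{Step 1:} Existence. By \eqref{gard}, Lions' theorem \cite[Ch.~3]{LMa} gives a unique solution. It lies in $C([0,T];L^2(\rho_0))$ and satisfies the energy identity. With $\Sigma=\nu S(H_z)-f$, it solves
\[
z_t=\rho_0^{-1}\dv(w\Sigma)+g=\rho_0^{\delta-1}(\dv\Sigma+\Sigma\nabla\log w)+g.
\]
On bounded sets this is a strongly parabolic system with smooth coefficients. Interior regularity gives $z\in C([0,T];H^s_{loc})\cap L^2(0,T;H^{s+1}_{loc})$.

\textbf{Step 2:} Derivatives of order $s$. For $|k|=s$, Leibniz' rule and $(A_1)$ give
\[
\partial^kz_t=\rho_0^{-1}\dv(w\,\partial^k\Sigma)+r_k+\partial^kg,\qquad |r_k|\le C\rho_0^{\delta-1}\sum_{j=0}^s\jy^{j-s-1}|\nabla^j\Sigma|.
\]
Let $\zeta=\zeta_n$, so that $\zeta\le\jy$ and $|\nabla\zeta|\le C$. Multiplying by $\rho_0\zeta^{2s}\partial^kz$ yields
\begin{multline}\label{id}
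\frac12\frac d{dt}|\zeta^s\partial^kz|_{\rho_0}^2+\int w\zeta^{2s}\partial^k\Sigma:\nabla\partial^kz\\
=-\int w\,\partial^k\Sigma:(\partial^kz\otimes\nabla\zeta^{2s})+\big(\zeta^{2s}(r_k+\partial^kg),\partial^kz\big).
\end{multline}
Put $m_j=|\zeta^j\nabla^jH_z|_w$. Since $s\ge2$, we have $\nabla^sz=\nabla^{s-1}H_z$, and the constant $\Omega_z$ does not appear.

For compactly supported $\psi$ one has $2\int|\nabla\psi|^2\le\int|S(\nabla\psi)|^2$. Taking $\psi=w^{1/2}\zeta^s\partial^kz$ gives
\[
\sum_{|k|=s}\int w\zeta^{2s}S(\nabla\partial^kz):\nabla\partial^kz\ge cm_s^2-Cm_{s-1}^2.
\]
The remaining terms of \eqref{id}, apart from the one containing $g$, are bounded by
\[
C\nu(m_0+\dots+m_s)m_{s-1}+C\|f\|_\cX(m_s+m_{s-1}).
\]
Lemma \ref{L1}(ii) and Young's inequality now give \eqref{top} with $\jy$ replaced by $\zeta_n$, uniformly in $n$.

\textbf{Step 3:} The limit $n\to\infty$. Gronwall's inequality and monotone convergence give $[z]\in L^\infty(0,T)$ and $H_z\in L^2(0,T;\cX)$. We can then pass to the limit in the time integral of \eqref{id} by dominated convergence. Hence $[z]^2$ is absolutely continuous and \eqref{top} holds. Weak continuity together with continuity of $|z|_{\rho_0}^2+[z]^2$ gives $z\in C([0,T];\cH)$.

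Finally, \eqref{maxreg} follows by adding a large multiple of the energy identity to \eqref{top} and using \eqref{equiv} and \eqref{gard}.
\end{proof}

\subsection{The nonlinear problem}

\begin{proposition}\label{P1}
The following holds for every sufficiently small $\epsilon_0>0$. Let $Q_0=a_0R_0\in\mathfrak G$, $\|F_0-\I\|_\cX\le\epsilon_0$ and $W_0\in\cH$. Then \eqref{ode}--\eqref{weak} has a solution with these data on an interval $[0,T_*]$, with $W\in C([0,T_*];\cH)$ and $D(W)\in L^2$. Apart from the fixed parameters, $T_*$ depends only on $\alpha$, $A$ and upper bounds for $a_0$, $a_0^{-1}$, $\|W_0\|_\cH$. Any two such solutions coincide near $t=0$.
\end{proposition}

\begin{proof}
Let $\nu_0=\alpha a_0^{1-3\delta}$, and define $\|\cdot\|_T$ with $\nu_0$. Consider the ball $\|W\|_T\le L$, where $L=2(C_0+1)(\|W_0\|_\cH+1)$. Below, $o(1)$ denotes quantities that tend to zero with $T$, at a rate depending only on the bounds in the statement.

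For $W$ in the ball, solve the linear ordinary differential equations \eqref{ode} for $Q\in\mathfrak G$ and $F\in\I+\cX$. Since $\int_0^TD(W)\le(T/\nu_0)^{1/2}L$, we have
\[
\sup_t\big(|Q-Q_0|+\|F-F_0\|_\cX\big)=o(1).
\]
Moreover $(Q,F)$ depends on $W$ with Lipschitz constant $o(1)$.

Let $z$ solve \eqref{lin} with coefficient $\nu_0$, datum $W_0$, $g=-\Omega_WW$, and
\[
\cF=\nu_0\fa_\I(W,\cdot)-\nu\fa_F(W,\cdot)+Aa^{1-3\gamma}\fp_F,\qquad
f=\nu_0\Sigma_\I(W)-\nu\Sigma_F(W)+Aa^{1-3\gamma}\Pi_F.
\]
By Lemma \ref{L3},
\[
\|\cF\|_{\cV'}+\|f\|_\cX\le\nu_0(C\epsilon_0+o(1))D(W)+CAa^{1-3\gamma},
\]
and $\|g\|_{L^1\cH}=o(1)$. The Lipschitz bounds of the same lemma apply to differences. So \eqref{maxreg} gives, for $W$ and $W'$ in the ball,
\[
\|z\|_T\le C_0\|W_0\|_\cH+C\epsilon_0L+o(1),\qquad \|z-z'\|_T\le(C\epsilon_0+o(1))\|W-W'\|_T.
\]
For small $\epsilon_0$ and $T$, the map $W\mapsto z$ is a contraction of the ball. Its fixed points are exactly the solutions in the ball. Every solution lies in the ball when $T$ is small enough, which proves uniqueness.
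\end{proof}

\section{Uniform-in-time estimates}\label{s4}

In this section $(\rho,u)$ is a regular solution on $[0,T]$ with
\begin{equation}\label{boot}
\|F(t)-\I\|_\cX\le\epsilon_0,
\end{equation}
where $\epsilon_0$ is a small constant depending only on $(\gamma,\delta,\sigma,s,K)$.

Conservation of momentum gives $\int\rho_0V=\int\rho_0X=\int\rho_0\xi=0$. So Lemma \ref{L2}(ii) gives $|\xi-y|_{\rho_0}\le C\epsilon_0$. Since $\ell=|X|_{\rho_0}=a|\xi|_{\rho_0}$, we have, for every constant matrix $G$,
\begin{equation}\label{size}
a\approx\ell,\qquad |GX|_{\rho_0}\approx|G|\ell,\qquad \|\xi\|_\cH\le C,\qquad \int P\,dx\approx A\ell^{3-3\gamma}.
\end{equation}

\subsection{Estimates on the radius of gyration}
Define
\[
\cE=E-\tfrac12\ell'^2,\qquad \Phi=\cE/\ell.
\]

\begin{lemma}\label{L6}
The identity \eqref{en} holds. Moreover $0<\cE\le1$ and
\begin{equation}\label{conv}
\ell''\approx\Phi,\qquad |\ell'|\le\sqrt2,\qquad \ell\ge c\ell_*,\qquad \int_0^T\Phi\,dt\le C.
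\end{equation}
\end{lemma}

\begin{proof}
Take $\varphi=a^2W$ in \eqref{weak}. The first two terms give $\frac12\frac d{dt}|V|_{\rho_0}^2$. The right side equals $\int P\dv u\,dx=-\frac d{dt}\int\frac P{\gamma-1}dx$. This proves \eqref{en}, so $E\le1$.

We have $\ell\ell'=(V,X)$, hence $\ell'^2\le|V|_{\rho_0}^2\le2$. By \eqref{bal} with $\Gamma=\I$,
\[
\ell\ell''=\big(|V|_{\rho_0}^2-\ell'^2\big)+3\int P\,dx,
\qquad\text{whereas}\qquad
\cE=\tfrac12\big(|V|_{\rho_0}^2-\ell'^2\big)+\int\frac P{\gamma-1}\,dx.
\]
Thus $\ell''\approx\Phi>0$, and $\int_0^T\Phi\le C(\ell'(T)-\ell'(0))\le C$.

By \eqref{size} and $E\le1$, we have $\ell\ge cA^{1/(3\gamma-3)}$. If $\ell'(0)\ge0$, convexity also gives $\ell\ge1$. This covers both choices of $\ell_*$.
\end{proof}

\subsection{Estimates on the similarity motion}
Let $\Lambda(t)X$ be the orthogonal projection of $V$ in $L^2(\rho_0)$ onto $\{\Gamma X:\Gamma\in\g\}$. Write
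\[
V=\Lambda X+v,\qquad \Lambda=b\I+B,\qquad B^\top=-B.
\]
The fields $X$, $BX$ and $v$ are mutually orthogonal. Hence
\begin{equation}\label{split}
b=\ell'/\ell,\qquad |BX|_{\rho_0}^2+|v|_{\rho_0}^2=|V|_{\rho_0}^2-\ell'^2\le2\cE.
\end{equation}

\begin{lemma}\label{L7}
$\Lambda$ is of class $C^1$, and $\Theta=\Lambda'+\Lambda^2$ satisfies $|\Theta|\le C\Phi/\ell$.
\end{lemma}

\begin{proof}
The matrix $\Lambda$ is determined by $(\Lambda X,\Gamma X)=(V,\Gamma X)$ for $\Gamma\in\g$. By \eqref{size} and \eqref{bal}, this is an invertible linear system with $C^1$ coefficients. Differentiating it and using \eqref{bal},
\begin{align*}
(\Theta X,\Gamma X)&=(v,\Gamma V)-(\Lambda v,\Gamma X)+\tr\Gamma\int P\,dx\\
&=\big(v,\Gamma(BX+v)\big)-(Bv,\Gamma X)+\tr\Gamma\int P\,dx.
\end{align*}
The terms containing $b$ have dropped out because $(v,\Gamma X)=0$. By \eqref{size} and \eqref{split}, $|B|^2\le C\cE/\ell^2$, and the right side is at most $C\cE|\Gamma|$ in absolute value.

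Now $\Theta=\Gamma_0+B^2$ with $\Gamma_0=\Lambda'+b^2\I+2bB\in\g$. Choosing $\Gamma=\Gamma_0$ gives $\ell^2|\Gamma_0|^2\le C\cE|\Gamma_0|$. The lemma follows.
\end{proof}

\subsection{Energy estimates on the residual velocity}
Put $\tilde\Lambda=R^\top\Lambda R\in\g$ and
\[
z=R^\top v=a(W-\tilde\Lambda\xi).
\]
Then $\Omega_z=a(\Omega_W-\tilde\Lambda)$ and $H_z=aH_W-a\tilde\Lambda(F-\I)$. So \eqref{ode} becomes
\begin{equation}\label{Ft}
aF_t=H_z-\Omega_z(F-\I).
\end{equation}

We have $V_t=v_t+\Lambda v+\Theta X$ and $\fa_F(\tilde\Lambda\xi,\cdot)=0$. Multiplying \eqref{weak} by $a$ therefore gives
\begin{equation}\label{zeq}
\langle z_t,\varphi\rangle+\nu\fa_F(z,\varphi)=Aa^{2-3\gamma}\fp_F(\varphi)+(g,\varphi),
\end{equation}
where
\[
g=-bz-\big(R^\top R_t+R^\top BR\big)z-aR^\top\Theta R\,\xi.
\]
The matrix in parentheses is skew and independent of $y$. It contributes nothing to $(g,z)$ or $[g,z]$. By \eqref{size} and Lemma \ref{L7}, the two sources satisfy
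\begin{equation}\label{force}
Aa^{2-3\gamma}+\|aR^\top\Theta R\,\xi\|_\cH\le C\Phi.
\end{equation}

\begin{lemma}\label{L8}
Let $D=D(z)$ and $N^2=C_1|z|_{\rho_0}^2+[z]^2$, with a suitable constant $C_1$. If $\epsilon_0$ and $\cR$ are small enough, then
\begin{equation}\label{ND}
N\le CD,\qquad \frac d{dt}N^2+c\nu D^2\le C\nu^{-1}\Phi^2.
\end{equation}
\end{lemma}

\begin{proof}
\textbf{Step 1:} Coercivity. Write $z=\Omega_zy+z'$. Then $\int\rho_0z'=0$, so $|z'|_{\rho_0}\le C|H_z|_w$ by Lemma \ref{L2}(ii). The orthogonality of $v$ gives
\[
0=(z,\Omega_z\xi)=|\Omega_zy|_{\rho_0}^2+\big(\Omega_zy,\Omega_z(\xi-y)\big)+(z',\Omega_z\xi).
\]
The middle term is at most $C\epsilon_0|\Omega_z|^2$ in absolute value. Hence $|\Omega_z|\le C|H_z|_w$, and so $\|z\|_\cV\le C|H_z|_w$. With \eqref{equiv} this proves $N\le CD$. With \eqref{gard} and Lemma \ref{L3} it gives $\fa_F(z,z)\ge c\|z\|_\cV^2$.

\textbf{Step 2:} Lowest order. Take $\varphi=z$ in \eqref{zeq}. By Step 1, \eqref{force} and Young's inequality,
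\begin{equation}\label{low}
\frac d{dt}|z|_{\rho_0}^2+2b|z|_{\rho_0}^2+c\nu|z|_*^2\le C\nu^{-1}\Phi^2.
\end{equation}

\textbf{Step 3:} Highest order. Equation \eqref{zeq} has the form \eqref{lin} with
\[
f=\nu(\Sigma_\I-\Sigma_F)(z)+Aa^{2-3\gamma}\Pi_F,\qquad \|f\|_\cX\le C\epsilon_0\nu D+C\Phi.
\]
So \eqref{top} and \eqref{force} give
\[
\frac d{dt}[z]^2+2b[z]^2+c\nu\|H_z\|_\cX^2\le C\nu|H_z|_w^2+C\epsilon_0^2\nu D^2+C\nu^{-1}\Phi^2+C\Phi D.
\]
Add $C_1$ times \eqref{low}, with $C_1$ large, and then take $\epsilon_0$ small. We obtain
\begin{equation}\label{NDb}
\frac d{dt}N^2+2bN^2+c\nu D^2\le C\nu^{-1}\Phi^2.
\end{equation}
The term $2bN^2$ has the wrong sign while the gas contracts. However, $3\delta-2<0$, so \eqref{conv} gives
\begin{equation}\label{key}
\frac1{\nu a}\approx\frac{\ell^{3\delta-2}}\alpha\le C\cR.
\end{equation}
Thus $|b|N^2\le C\cR\,\nu D^2$, which is absorbed when $\cR$ is small.
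\end{proof}

\subsection{Integrability of the strain}
Integrating \eqref{ND} directly would give only a square integral in time. The next lemma gives the bound on $\int\nu D$ that is needed in \eqref{Ft}.

\begin{lemma}\label{L9}
Under the hypotheses of Lemma \ref{L8},
\begin{equation}\label{L1est}
\sup_{[0,T]}N+\int_0^T\nu D\,dt\le C,\qquad \int_0^T\Big(\frac Da+\|F_t\|_\cX\Big)dt\le C\cR.
\end{equation}
\end{lemma}

\begin{proof}
Let $\psi=\alpha^{-1}\cE\,\ell^{3\delta-2}>0$, so that $\nu\psi\approx\Phi$.

The functions $E$ and $\ell'$ are monotone and bounded, so $\cE$ has total variation at most $C$. Since $\ell$ is convex, the total variation of $\ell^{3\delta-2}$ is at most twice its supremum. Hence, by \eqref{key},
\[
\sup\psi+\int_0^T|\psi'|\,dt\le C\cR.
\]

Set $Z=(N^2+\psi^2)^{1/2}$. By \eqref{ND},
\[
(Z^2)'+c\nu D^2\le C\nu\psi^2+2\psi|\psi'|.
\]
We have $\psi\le Z\le C(D+\psi)$, and $D^2/(D+\psi)\ge D-\psi$. Dividing by $Z$ therefore gives
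\[
2Z'+c\nu D\le C\nu\psi+2|\psi'|\le C\Phi+2|\psi'|.
\]
The right side has integral at most $C$, by \eqref{conv}. Also $z(0)=u_0-\Lambda(0)y$ with $|\Lambda(0)|\le C$, so $Z(0)\le C$ by $(A_2)$. This proves the first bound.

The second follows from the first and \eqref{key}, since $\|F_t\|_\cX\le CD/a$ by \eqref{Ft}.
\end{proof}

\section{Proof of Theorems \ref{T1} and \ref{T2}}\label{s5}

\begin{proof}[Proof of Theorem \ref{T1}]
Fix $\epsilon_0$ small enough for Proposition \ref{P1} and Section \ref{s4}. Let $T^*$ be the supremum of the times $T$ for which a regular solution satisfying \eqref{boot} exists on $[0,T]$. By Proposition \ref{P1}, $T^*>0$ and these solutions agree with one another. If $\eta$ is small, Lemma \ref{L9} gives
\[
\|F(t)-\I\|_\cX\le C\cR\le\epsilon_0/2\qquad(t<T^*).
\]

Suppose that $T^*<\infty$. By \eqref{size} and \eqref{conv}, $a$ and $a^{-1}$ are bounded on $[0,T^*)$. The same is true of $|\Lambda|\le C/\ell$, and hence of $W=z/a+\tilde\Lambda\xi$ in $\cH$. Proposition \ref{P1}, applied at a time close to $T^*$, extends the solution past $T^*$. By continuity \eqref{boot} persists slightly beyond $T^*$, a contradiction. So $T^*=\infty$.

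If a second regular solution agrees with this one up to time $t_0$, it satisfies \eqref{boot} slightly beyond $t_0$. By Lemma \ref{L4} and Proposition \ref{P1}, the two agree there as well. This proves uniqueness.

Finally,
\[
\nabla u(t,X)=\Lambda+a^{-1}R\,\nabla zF^{-1}R^\top,
\]
so $|S(\nabla u)|_\infty\le CD/a$, and \eqref{strain} follows from \eqref{L1est}. Since $|F-\I|\le\frac12$ and $\int\rho_0\xi=0$, we have $\langle\xi(t,y)\rangle\approx\jy$. Then $\rho(t,X)=a^{-3}J^{-1}\rho_0$ gives \eqref{dens}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
By Lemma \ref{L6}, $\ell'$ increases strictly to a finite limit $U$. If $U\le0$, then $\ell\le1$, and so $\ell''\ge cA\ell^{2-3\gamma}\ge cA$ for all time. This is impossible, so $U>0$ and $\ell/t\to U$.

By \eqref{L1est}, $F$ converges in $\I+\cX$. Since $\int\rho_0\xi=0$, the maps $\xi$ converge locally uniformly and in $L^2(\rho_0)$ to some $\xi_\infty$. Thus $a/t=\ell/(t|\xi|_{\rho_0})$ has a positive limit.

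For skew $\Gamma$, \eqref{bal} shows that $(BX,\Gamma X)=(V,\Gamma X)$ is independent of time. Hence $|B|\le C\ell^{-2}$. The matrix $R^\top R_t$ is the skew part of $\Omega_W=\tilde\Lambda+\Omega_z/a$, so
\[
|R_t|\le C(\ell^{-2}+D/a)\in L^1(0,\infty).
\]
Therefore $Q/t$ converges to some $Q_\infty\in\mathfrak G$. It follows that $X/t\to X_\infty=Q_\infty\xi_\infty$ locally uniformly, with uniform convergence of the gradients. The densities $t^3\rho(t,t\,\cdot)$ then converge pointwise to $\rho_\infty$. They all have the same mass, so they converge in $L^1$.

The function $\cE$ has a limit, and $\int_0^\infty\cE/\ell\,dt<\infty$ with $\ell\le1+\sqrt2\,t$. So $\cE\to0$. This gives $\int P\,dx\to0$ and
\[
|V-X/t|_{\rho_0}\le(2\cE)^{1/2}+|\ell'-\ell/t|\to0.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{T3}}\label{s6}

Dividing $\rho$ by $M$ replaces $\alpha$ by $\alpha M^{\delta-1}$ and $A$ by $AM^{\gamma-1}$. So we may assume $\rho_0=\bar\rho$ and
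\[
\|v_0\|_\cH^2+A\le\eta\alpha\kappa.
\]
Put $a=1+\kappa t$, $b=\kappa/a$, $X=a\xi$ and $z=a\xi_t$. Then $X_t=\kappa\xi+z$ and $X_{tt}=z_t+bz$.

\textbf{Step 1:} Local theory. Here $p=\sigma\delta>1$. So \eqref{hardy} below, with $q=p+2$, shows that $\varphi/\jy\in L^2(w)$ for $\varphi\in\cV_0$. Cutting off, we see that $C_c^\infty$ is dense in $\cV_0$. As in Lemma \ref{L4}, the momentum equations are therefore equivalent to
\begin{equation}\label{z3}
\langle z_t,\varphi\rangle+b(z,\varphi)+\nu\fa_F(z,\varphi)=Aa^{2-3\gamma}\fp_F(\varphi)\quad(\varphi\in\cV_0),\qquad aF_t=\nabla z,
\end{equation}
with $z(0)=v_0$.

On $\cV_0$ we have $|\varphi|_*=|\nabla\varphi|_w$ and $D(\varphi)=\|\nabla\varphi\|_\cX$, and \eqref{gard} follows from Lemma \ref{L2}(i) alone. The proofs of Lemmas \ref{L3} and \ref{L5} thus apply with $\cV_0$ in place of $\cV$, for any $\sigma>3$ with $\sigma\delta<3$. So does the contraction argument of Proposition \ref{P1}, now with $a$ given and $g=-bz$. This gives local existence and uniqueness for \eqref{z3} as long as \eqref{boot} holds.

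\textbf{Step 2:} Global estimates. Assume \eqref{boot}. Then $\fa_F(z,z)\ge c|\nabla z|_w^2$, and the only source in \eqref{z3} is the pressure. Steps 2 and 3 of Lemma \ref{L8}, up to \eqref{NDb}, give
\[
\frac d{dt}N^2+2bN^2+c\nu D^2\le C\nu^{-1}A^2a^{4-6\gamma}.
\]
The inequality $N\le CD$ is not needed here.

Since $\gamma>\delta+\frac13$, we can fix $\theta$ with
\[
3\delta-2<\theta<\min\{2,\ 6\gamma-3\delta-4\}.
\]
Multiply by $a^\theta$ and integrate. Using $b>0$ and $\nu=\alpha a^{1-3\delta}$, we get
\[
\sup_ta^\theta N^2+\int_0^Ta^\theta\nu D^2\,dt\le C\Big(\|v_0\|_\cH^2+\frac{A^2}{\alpha\kappa}\Big),\qquad \int_0^\infty\frac{dt}{a^{\theta+2}\nu}\le\frac C{\alpha\kappa}.
\]
By the Cauchy--Schwarz inequality,
\[
\|F(t)-\I\|_\cX^2\le\Big(\int_0^T\frac Da\,dt\Big)^2\le C\Big(\frac{\|v_0\|_\cH^2}{\alpha\kappa}+\frac{A^2}{(\alpha\kappa)^2}\Big)\le C(\eta+\eta^2).
\]
For small $\eta$ this improves \eqref{boot}, and $N$ is bounded on finite intervals. Continuation and uniqueness follow as in Section \ref{s5}, and the solution is classical as in Section \ref{s3}. \qed

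\section{Appendix}

\subsection{Proof of Lemma \ref{L1}}
(i) Let $f_0$ be the restriction of $f$ to $B_2$. For $n\ge1$, let $f_n$ be the restriction of $f(2^n\cdot)$ to $\{\frac12<|y|<2\}$. Then
\[
\|f\|_\cX^2\approx\sum_{n\ge0}2^{n(3-p)}\|f_n\|_{H^s}^2.
\]
Since $p<3$, we have $\sup_n\|f_n\|_{H^s}\le C\|f\|_\cX$. On each of the two fixed domains, $H^s$ is an algebra embedded in $L^\infty$. Both claims follow.

(ii) Let $\zeta=\zeta_n$ and $m_j=|\zeta^j\nabla^jf|_\omega$. For $j\ge1$ we have $|\nabla(\omega\zeta^{2j})|\le C\omega\zeta^{2j-1}$. An integration by parts gives $m_j^2\le Cm_{j-1}(m_j+m_{j+1})$ for $0<j<s$. Hence $m_j\le\epsilon m_{j+1}+C_\epsilon m_{j-1}$. Induction on $j$ gives $m_j\le\epsilon m_{j+1}+C_\epsilon m_0$, and the claim follows. The case $\zeta=\jy$ is obtained by monotone convergence. \qed

\subsection{Proof of Lemma \ref{L2}}
(i) Let $c_n$ be the mean of $\varphi$ over $\{n<|y|<2n\}$, and put $\varphi_n=\chi(y/n)(\varphi-c_n)$. On this annulus $w\approx n^{-p}$, so Poincar\'e's inequality gives
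\[
|\nabla\varphi_n-\nabla\varphi|_w^2\le C\int_{|y|>n}w|\nabla\varphi|^2\to0.
\]
After mollification we may take $\varphi_n\in C_c^\infty$. It suffices to prove the inequality for such fields.

The argument is the usual singular integral proof of the trace free Korn inequality (cf.\ Reshetnyak \cite{R}). For vectors $h,k\in\R^3$,
\[
|S(h\otimes k)|^2=2|h|^2|k|^2+\tfrac23(h\cdot k)^2.
\]
So the symbol of $\varphi\mapsto S(\nabla\varphi)$ is injective. Hence $\nabla\varphi$ is obtained from $S(\nabla\varphi)$ by a Fourier multiplier that is homogeneous of degree zero and smooth away from the origin.

Such a multiplier is a constant plus a Calder\'on--Zygmund operator. By the theorem of Coifman--Fefferman \cite{CF}, it is bounded on $L^2(\omega)$ for every Muckenhoupt weight $\omega\in A_2$. Finally, $\jy^{-p}\in A_2(\R^3)$ for $|p|<3$.

(ii) For $q>3$, with $c_0$ the mean of $\varphi$ over $B_1$, one has Hardy's inequality
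\begin{equation}\label{hardy}
\int\jy^{-q}|\varphi-c_0|^2\le C\int\jy^{2-q}|\nabla\varphi|^2.
\end{equation}
To see this, integrate $r^{2-q}|\varphi-c_0|^2$ by parts along rays over $1<r<r_1$. The boundary term at $r_1$ has a favourable sign. The term at $r=1$ and the integral over $B_1$ are controlled by the trace and Poincar\'e inequalities.

Take $q=\sigma$. Since $\sigma-2>3>p$, the right side of \eqref{hardy} is at most $C|\nabla\varphi|_w^2$. As $\int\rho_0=1$, the constant $\int\rho_0\varphi$ minimizes $|\varphi-c|_{\rho_0}$ over all constants $c$. This completes the proof. \qed

\end{document}
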